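\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\fin}{fin}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\FF}{\mathrm{F}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
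\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Finiteness conditions under tilting]{Finiteness conditions on rings\\ under tilting and derived equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how tilting affects four basic finiteness conditions on rings: being Noetherian, coherent, finitely generated and finitely presented. None of them is preserved by classical $1$-tilting modules. For coherence, this answers a question of Parra, Saor\'in and Virili.

The first two conditions begin the hierarchy of $m$-coherent rings, and the last two begin the hierarchy of algebras of type $\FF_m$. We prove that a tilting complex of length $n\geq 1$ moves a ring by at most $n$ steps in either hierarchy, and that both bounds are attained at every level. In particular, two tilts can turn a two-sided Noetherian algebra into a non-coherent one, and a finitely presented algebra into one that is not finitely generated. A single tilt can do neither.
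\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By the theorems of Rickard and Keller \cite{Ric89,Kel94}, two rings have equivalent derived categories exactly when one is the endomorphism ring of a tilting complex over the other. It is then natural to ask which properties of rings survive this passage. Homological properties, such as finiteness of the global dimension, often do (see \cite{KK20}). The most elementary finiteness conditions are automatic for finite dimensional algebras, so they become an issue only over general rings. Being Noetherian and being coherent are clearly Morita invariant. Finite generation and finite presentation of algebras are Morita invariant too, by theorems of Montgomery and Small \cite{MS81} and of Alahmadi and Alsulami \cite{AA16}. Moreover, To\"en and Vaqui\'e \cite{TV07} proved that a homotopical version of finite presentation is invariant under derived equivalence.

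\smallskip
Coherence plays a special role, because it decides whether tilting theory can be carried out inside the category of finitely presented modules. Let $R$ be right coherent and let $V$ be a classical $1$-tilting module. Parra, Saor\'in and Virili showed that the torsion pair of $V$ restricts to finitely presented modules if, and only if, $\End_R(V)$ is right coherent \cite[Coro.\,6.7]{PSV21}. Versions for tilting complexes are given in \cite[Prop.\,6.6]{PSV21} and \cite{MZ21}. The condition holds when $R$ is right Noetherian (see also \cite{SKT11}). An unpublished example of Rickard, reported in \cite[Rem.\,6.8]{PSV21}, shows that it can fail for complexes. Whether it can fail for classical $1$-tilting modules is Question 6.9 of \cite{PSV21}.

\smallskip
We show that it can, even over a hereditary ring (Example \ref{ex.hereditary}). Our main purpose, however, is to measure exactly how much finiteness a derived equivalence can destroy. We use two numbers:
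\begin{itemize}
\item $\coh(R)$ is the least $m$ such that the ring $R$ is right $m$-coherent. Thus $\coh(R)=0$ means right Noetherian, and $\coh(R)\leq 1$ means right coherent;
\item $\fin(R)$ is the supremum of the $m$ such that the algebra $R$ is of type $\FF_m$. Thus $\fin(R)\geq1$ means finitely generated, and $\fin(R)\geq2$ means finitely presented.
\end{itemize}
If $S$ is the endomorphism ring of a tilting complex of length at most $n$ over $R$, with $n\geq1$, then
\[
\coh(S)\leq\coh(R)+n\qquad\text{and}\qquad \fin(S)\geq\fin(R)-n
\]
(Theorems \ref{thm.coh-bound} and \ref{thm.fin-bound}). Both inequalities are optimal at every level. For each $d$ there is a sequence of $d$ classical $1$-tilts that starts at a two-sided Noetherian algebra and along which $\coh$ takes the values $0,1,\dots,d$ (Theorem \ref{thm.coh-sharp}). There is another one along which $\fin$ takes the values $d,d-1,\dots,0$ (Theorem \ref{thm.fin-sharp}). So the Morita invariance theorems of \cite{MS81,AA16} have no derived analogue, a fact that we have not found in the literature. The conditions $\coh(R)<\infty$ and $\fin(R)=\infty$, on the other hand, are derived invariants.

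Our constructions use several known ideas: mutation of tilting objects \cite{HX11,AI12}, derived equivalences of triangular matrix rings \cite{Lad11}, Robson's idealizer in the Weyl algebra \cite{Rob72}, and the diagonal in a product, which Stallings and Bieri used to separate the finiteness properties of groups \cite{Sta63,Bie76}. The second inequality relies on the theorem of To\"en and Vaqui\'e.

\medskip
The paper is arranged as follows. Section \ref{sec.basic} fixes the terminology. Section \ref{sec.coh} answers the question of \cite{PSV21} and proves the first inequality. Section \ref{sec.mutation} constructs a chain of tilts from a partial free resolution of a module. This is applied in Section \ref{sec.weyl} to show that the first inequality is optimal. Section \ref{sec.fin} proves the second inequality and its optimality.

\section{Basic definitions and notation}\label{sec.basic}

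We adopt the following conventions:
\begin{itemize}
\item rings are associative and unital, and modules are right modules unless we say otherwise;
\item $k$ is a field, algebras are $k$-algebras, and $\otimes$ means $\otimes_k$;
\item $\D(R)$, $\per(R)$ and $\K(R)$ are the derived category, its subcategory of perfect complexes, and the homotopy category of complexes;
\item $\D^{\leq a}$, $\D^{<a}$ and $\D^{\geq a}$ denote the complexes with cohomology in the indicated degrees;
\item morphisms are composed from right to left, so $\Hom(T,X)$ is a right $\End(T)$-module.
\end{itemize}

\subsection{Tilting complexes}
An object $T\in\per(R)$ is a {\bf tilting complex} if $\Hom(T,T[i])=0$ for $i\neq0$ and $\thick(T)=\per(R)$. It has {\bf length at most $n$} if it is isomorphic to a complex of finitely generated projectives concentrated in $n+1$ consecutive degrees. Put $S:=\End(T)$. By \cite{Ric89,Kel94}, there are quasi-inverse triangle equivalences
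\[
F\colon\D(R)\longrightarrow\D(S),\qquad G\colon\D(S)\longrightarrow\D(R),\qquad\text{with } F(T)\cong S.
\]
They preserve perfect complexes, and they are $k$-linear when $R$ is an algebra. When $T$ has length at most $n$, we say that $S$ is {\bf at distance at most $n$} from $R$.

A {\bf classical $n$-tilting module} is a module $V$ of projective dimension at most $n$ which is a tilting complex. This is equivalent to the definition in \cite{Miy86} and, for $n=1$, to \cite[Def.\,6.3]{PSV21}. If $S=\End_R(V)$, then $V$ is also a classical $n$-tilting $S^{\op}$-module, with endomorphism ring $R^{\op}$ \cite[Thm.\,1.5]{Miy86}.

\begin{lemma}\label{lem.amplitude}
Let $T$ be a tilting complex of finitely generated projectives concentrated in degrees $-n,\dots,0$. Then
\[
F(\D^{\leq0})\subseteq\D^{\leq n},\qquad G(\D^{\leq0})\subseteq\D^{\leq0},\qquad G(\D^{\geq0})\subseteq\D^{\geq-n}.
\]
Moreover, distance is symmetric, satisfies the triangle inequality, and does not change when both rings are replaced by their opposites.
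\end{lemma}
\begin{proof}
The first inclusion follows from $H^i(FX)=\Hom(T,X[i])$. In particular, the tilting complex $U:=F(R)$ is isomorphic to a bounded complex of finitely generated projectives in degrees $\leq n$. For $i>0$ we have $\Hom(U,S[i])=H^i(T)=0$. So, as long as the lowest term of $U$ has negative degree, the lowest differential is a split monomorphism and can be removed. Thus $U$ may be taken in degrees $0,\dots,n$. This proves symmetry, and the other two inclusions follow from $H^i(GY)=\Hom(U,Y[i])$.

If $T'$ is a tilting complex over $S$ in degrees $-n',\dots,0$, then $G(T')$ is an iterated extension of objects of $\add(T)[i]$ with $0\leq i\leq n'$. Hence it has length at most $n+n'$. Finally, $\Hom_R(T,R)$ is a tilting complex over $R^{\op}$ of length at most $n$, with endomorphism ring $S^{\op}$.
\end{proof}

\subsection{Modules of type $\FP_m$ and $m$-coherent rings}
A module is {\bf of type $\FP_m$} if it has a projective resolution $P_\bullet$ with $P_0,\dots,P_m$ finitely generated. It is of type $\FP_\infty$ if this holds for all $m$, in which case all the $P_i$ may be taken finitely generated.

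\begin{definition}[see \cite{Cos94,BP17}]
A ring $R$ is {\bf right $m$-coherent} if every module of type $\FP_m$ is of type $\FP_{m+1}$. We let $\coh(R)\in\{0,1,\dots,\infty\}$ be the least such $m\geq0$, with $\coh(R)=\infty$ if there is none.
\end{definition}

Passing to syzygies shows that, over a right $m$-coherent ring, every module of type $\FP_m$ is of type $\FP_\infty$.

A complex $X$ is {\bf $a$-pseudo-coherent} if there is a morphism $P\to X$ in $\D(R)$ with $P$ perfect and cone in $\D^{<a}$. Equivalently, $X$ is isomorphic to a bounded above complex of projectives which are finitely generated in degrees $\geq a$. The second description shows that the cone of a morphism from a perfect complex to $X$ is again $a$-pseudo-coherent. It also shows that a module is of type $\FP_m$ exactly when it is $(-m)$-pseudo-coherent. We call $X$ {\bf pseudo-coherent} if it is $a$-pseudo-coherent for all $a$.

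\subsection{Algebras of type $\FF_m$}
A dg algebra $\Gamma$ is {\bf connective} if $H^i(\Gamma)=0$ for $i>0$. It is {\bf finite cell} if it is free as a graded algebra on elements $x_1,\dots,x_s$ with $dx_i\in k\langle x_1,\dots,x_{i-1}\rangle$. It is {\bf homotopically finitely presented}, or {\bf hfp}, if it is a retract of a finite cell dg algebra in the homotopy category of dg algebras. We need three facts from \cite[Sec.\,2]{TV07} (see also \cite[Sec.\,2]{Efi20}).
\begin{enumerate}[\rm (H.1)]
\item If $\Gamma$ is hfp, then homotopy classes of morphisms out of $\Gamma$ commute with filtered colimits.
\item If $\Gamma$ is hfp and $X$ is a compact generator of $\D(\Gamma)$, then $\REnd_\Gamma(X)$ is hfp.
\item The path algebra of a finite graded quiver, with a differential that expresses each arrow in terms of earlier arrows, is hfp.
\end{enumerate}
The last fact follows from (H.2) and \cite[Coro.\,2.12]{TV07}, applied to the corresponding finite cell dg category.

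\begin{definition}
Let $m\geq1$. An algebra $A$ is {\bf of type $\FF_m$} if there are a connective hfp dg algebra $\Gamma$ and a morphism of dg algebras $\Gamma\to A$, in the homotopy category, whose fibre has cohomology in degrees $\leq1-m$. Every algebra is of type $\FF_0$. We let $\fin(A)$ be the supremum of the $m$ such that $A$ is of type $\FF_m$.
\end{definition}

For $m=1$, the condition says that $H^0(\Gamma)\to A$ is surjective. For $m\geq2$, it says that this map is bijective and that $H^i(\Gamma)=0$ for $1-m<i<0$. Clearly $\fin(A)=\fin(A^{\op})$.

\begin{lemma}\label{lem.F1F2}
An algebra is of type $\FF_1$ (resp., $\FF_2$) if, and only if, it is finitely generated (resp., finitely presented).
\end{lemma}
\begin{proof}
Let $\Gamma$ be connective and hfp. Homotopy classes of morphisms from $\Gamma$ to an ordinary algebra $C$ are the algebra homomorphisms $H^0(\Gamma)\to C$. By (H.1), $H^0(\Gamma)$ is finitely presented, which gives the ``only if'' parts. Conversely, a free algebra of finite rank is hfp. Also, $k\langle x_1,\dots,x_s\rangle/(r_1,\dots,r_t)$ is $H^0$ of the finite cell dg algebra obtained by adjoining generators $y_j$ of degree $-1$ with $dy_j=r_j$.
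\end{proof}

\section{Coherence under tilting}\label{sec.coh}

In this section we first see that a classical $1$-tilting module can destroy coherence, and then we bound the loss in general.

\subsection{A hereditary counterexample}
The following example answers \cite[Question 6.9]{PSV21} in the negative.

\begin{example}\label{ex.hereditary}
Let $W$ be an infinite dimensional vector space. The algebra
\[
R:=\begin{bmatrix}k&k&W\\0&k&W\\0&0&k\end{bmatrix}
\]
is left and right hereditary, hence left and right coherent. It has a classical $1$-tilting module whose endomorphism ring is not right coherent.
\end{example}
\begin{proof}
The algebra $R$ is hereditary because it is a tensor algebra over $k^3$. Put $P_i:=e_{ii}R$. Left multiplication by $e_{12}$ gives an exact sequence $0\to P_2\to P_1\to L\to0$, with $L$ simple. Let $V:=L\oplus P_1\oplus P_3$. For any module $X$ we have $\Ext^1_R(L,X)=\Coker(Xe_{11}\to Xe_{22})$, and this vanishes for $X=V$. There is also an exact sequence $0\to R\to P_1^2\oplus P_3\to L\to0$. So $V$ is a classical $1$-tilting module.

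Besides the scalar endomorphisms, the only non-zero spaces of morphisms between the three summands are $\Hom_R(P_1,L)=k$ and $\Hom_R(P_3,P_1)=W$. Their product is zero. Thus
\[
S:=\End_R(V)\cong\begin{bmatrix}k&k&0\\0&k&W\\0&0&k\end{bmatrix}.
\]
The kernel of the epimorphism $e_{22}S\to e_{12}S$ is $W$, an infinite direct sum of simple modules. Hence the principal right ideal $e_{12}S$ is not finitely presented.
\end{proof}

One also sees directly that the torsion pair of $V$ does not restrict to finitely presented modules: the trace of $V$ in $P_2$ is $W$.

\subsection{The general bound}

\begin{theorem}\label{thm.coh-bound}
If the rings $R$ and $S$ are at distance at most $n$, then $\coh(S)\leq\coh(R)+n$. In particular, being right $m$-coherent for some $m$ is a derived invariant.
\end{theorem}
\begin{proof}
We use the notation of Lemma \ref{lem.amplitude}. Suppose that $R$ is right $m$-coherent, and let $M$ be an $S$-module of type $\FP_{m+n}$. The functor $G$ preserves perfect complexes and $\D^{\leq0}$, so $G(M)$ is $(-m-n)$-pseudo-coherent. Represent it by a bounded above complex $X$ of projectives, with $X^i$ finitely generated for $i\geq-m-n$.

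Since $G(M)\in\D^{\geq-n}$, the complex $\cdots\to X^{-n-1}\to X^{-n}$ is a projective resolution of $C:=\Coker(X^{-n-1}\to X^{-n})$. So $C$ is of type $\FP_m$, hence of type $\FP_\infty$. Replacing this resolution by one with finitely generated terms, we see that $G(M)$ is pseudo-coherent.

For each $a$, choose $P\to G(M)$ with $P$ perfect and cone in $\D^{<a}$. Then $F(P)\to M$ has its cone in $\D^{<a+n}$. Therefore $M$ is of type $\FP_\infty$.
\end{proof}

The next lemma will be used to obtain lower bounds.

\begin{lemma}\label{lem.quotient}
Let $S\to H$ be a ring homomorphism such that $H$ is perfect as a right $S$-module and the multiplication $H\Lot_SH\to H$ is an isomorphism. Then $\coh(H)\leq\coh(S)$.
\end{lemma}
\begin{proof}
Suppose that $S$ is right $m$-coherent, and let $M$ be an $H$-module of type $\FP_m$. Restriction of scalars preserves perfect complexes, so $M$ is of type $\FP_m$ over $S$, hence of type $\FP_\infty$ over $S$. It follows that $M\cong M\Lot_SH$ is pseudo-coherent over $H$.
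\end{proof}

\section{Mutations of one-point extensions}\label{sec.mutation}

In this section we turn each step of a free resolution into a classical $1$-tilt. The first lemma is a form of the mutation of \cite{HX11,AI12}. We include the proof, because we need its precise conclusion.

\begin{lemma}\label{lem.mutation}
Let $T=Z\oplus Q$ be a tilting complex over a ring, and let
\[
Z'\stackrel{u}{\longrightarrow}Q'\stackrel{p}{\longrightarrow}Z\longrightarrow Z'[1]
\]
be a triangle with $Q'\in\add(Q)$. Suppose that
\begin{enumerate}[\rm (a)]
\item $\Hom(Q,p)$ is surjective;
\item $\Hom(p,T)$ is injective.
\end{enumerate}
Then the following assertions hold for $T':=Z'\oplus Q$:
\begin{enumerate}[\rm (1)]
\item $T'$ is a tilting complex, and $\Hom(T',T[i])=0$ for $i\neq0$;
\item $\Hom(T',T)$ is a classical $1$-tilting $\End(T')$-module with endomorphism ring $\End(T)$.
\end{enumerate}
\end{lemma}
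\begin{proof}
(1). Applying $\Hom(-,T)$ to the triangle and using (b), we get $\Hom(Z',T[i])=0$ for $i\neq0$. Applying $\Hom(Q,-)$ and using (a), we get $\Hom(Q,Z'[i])=0$ for $i\neq0$. Applying $\Hom(Z',-)$, we then get $\Hom(Z',Z'[i])=0$ for $i\neq0,1$, and
\[
\Hom(Z',Z'[1])=\Coker\big(\Hom(Z',Q')\to\Hom(Z',Z)\big).
\]
Every morphism $Z'\to Z$ factors through $u$, because $\Hom(Z,Z[1])=0$. By (a), it also factors through $p$. So this cokernel is zero. Finally, $\thick(T')=\thick(T)$.

\smallskip\noindent
(2). By (1), the equivalence defined by $T'$ sends $T$ to the module $\Hom(T',T)$. This module is therefore a tilting complex with endomorphism ring $\End(T)$. The triangle gives it a projective resolution of length at most one.
\end{proof}

\begin{proposition}\label{prop.chain}
Let $\Lambda$ be an algebra, let $d\geq1$, and let
\[
0\to\Omega\longrightarrow P_{d-1}\longrightarrow\cdots\longrightarrow P_0\longrightarrow M\to0
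\]
be an exact sequence of $\Lambda$-modules, with $M\neq0$ and all the $P_i$ finitely generated and free. Suppose that $\Ext^i_\Lambda(M,\Lambda)=0$ for $0\leq i\leq d-2$. Then there are algebras $S_0=\mat{k}{M}{0}{\Lambda},S_1,\dots,S_d$ with the following properties:
\begin{enumerate}[\rm (1)]
\item for $i<d$, the algebra $S_i$ is the endomorphism algebra of a classical $1$-tilting $S_{i+1}$-module;
\item if $S_d$ is finitely generated, then so is the $\Lambda$-module $\Omega$;
\item if $d=1$, $P_0=\Lambda$ and $\Omega=\mathfrak a$, then $S_1\cong\mat{k+\mathfrak a}{\mathfrak a}{\Lambda}{\Lambda}\subseteq M_2(\Lambda)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the projective $S_0$-modules $E:=e_{11}S_0$ and $Q:=e_{22}S_0$. We have
\[
\End(E)=k,\qquad\End(Q)=\Lambda,\qquad\Hom(Q,E)=M,\qquad\Hom(E,Q)=0.
\]
We regard the $P_j$ as objects of $\add(Q)$. For $0\leq i\leq d$, let $Z_i$ be the complex
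\[
P_{i-1}\longrightarrow\cdots\longrightarrow P_0\longrightarrow E
\]
in degrees $0,\dots,i$, so that $Z_0=E$. Put $T_i:=Z_i\oplus Q$ and $S_i:=\End(T_i)$. Then $\Hom(Q,Z_i)$ is the $i$-th syzygy of $M$. For $i<d$ there is a triangle
\[
Z_i[-1]\stackrel{w_i}{\longrightarrow}Z_{i+1}\stackrel{u_i}{\longrightarrow}P_i\stackrel{p_i}{\longrightarrow}Z_i,
\]
where, up to sign, $p_i$ is given by the differential of the resolution.

\smallskip\noindent
(1). We show by induction on $i<d$ that Lemma \ref{lem.mutation} applies to $T_i$ and $p_i$. Condition (a) holds by exactness of the resolution. For $i=0$, condition (b) holds because $\Hom(E,Q)=0$, $\End(E)=k$ and $p_0\neq0$.

Let $i\geq1$, and write $(-)^*:=\Hom_\Lambda(-,\Lambda)$ and $P_{-1}^*:=0$. Then $\Hom(p_i,Q)$ is the natural map $\Coker(P_{i-2}^*\to P_{i-1}^*)\to P_i^*$. Its kernel is $\Ext^{i-1}_\Lambda(M,\Lambda)=0$, so it is injective. Now let $\varphi\in\End(Z_i)$ satisfy $\varphi p_i=0$. The injectivity just proved gives $u_{i-1}\varphi=0$, so $\varphi$ factors through $Z_{i-1}[-1]$. But $\Hom(Z_i,Z_{i-1}[-1])=0$ by the previous step of the induction. Hence $\varphi=0$, and (b) holds.

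\smallskip\noindent
(2). We claim that every endomorphism of $Z_i$ is the sum of a scalar and a morphism factoring through $\add(Q)$. This is clear for $i=0$. Let $\varphi\in\End(Z_{i+1})$. Since $\Hom(Z_i[-1],P_i)=0$, we have $\varphi w_i=w_i\psi[-1]$ for some $\psi\in\End(Z_i)$. By induction and (a), $\psi=c+p_i\psi'$ for some $c\in k$ and some $\psi'\colon Z_i\to P_i$. Then $(\varphi-c)w_i=0$, so $\varphi-c$ factors through $u_i$. This proves the claim.

Write $S:=S_d$, and let $e,f\in S$ be the idempotents corresponding to $Q$ and $Z_d$. Then $eSe=\Lambda$, $fSe=\Omega$ and, by the claim, $fSf=kf+fSeSf$. If $S$ is finitely generated, it is therefore generated by $\Lambda$, by $f$, and by finitely many elements $a_j\in fSe$ and $b_l\in eSf$. Take a non-zero product of these generators that lies in $fSe$, and delete the factors equal to $f$. The first remaining factor is some $a_j$, and the product of the others lies in $eSe$. Hence $\Omega=\sum_ja_j\Lambda$.

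\smallskip\noindent
(3). Here $Z_1=(Q\to E)$, so $\Hom(Q,Z_1)=\mathfrak a$ and $\Hom(Z_1,Q)=\Lambda$. An endomorphism of $Z_1$ is a pair $(\lambda,c)\in\Lambda\times k$ with $\lambda-c\in\mathfrak a$, and there are no non-zero homotopies. Composition is given by the multiplication of $\Lambda$.
\end{proof}

\section{Tilting away from a Noetherian algebra}\label{sec.weyl}

In this section we show that Theorem \ref{thm.coh-bound} is optimal. We assume that $k$ has characteristic zero, and we let $A:=k\langle x,\partial\rangle/(\partial x-x\partial-1)$ be the Weyl algebra. The right module $A/xA$ is simple, with endomorphism ring $k$. The left module $N:=A/Ax$ is free of rank one over $k[\partial]$. We will compare the algebras
\[
B:=\begin{bmatrix}k+xA&xA\\A&A\end{bmatrix}\qquad\text{and}\qquad H:=\begin{bmatrix}A&N\\0&k\end{bmatrix}.
\]

\subsection{An idealizer and a triangular algebra}
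The proof of assertion (2) below is the usual argument for idealizers (see \cite{Rob72} and \cite[Prop.\,2.1]{Rog04}), carried out with coefficients.

\begin{lemma}\label{lem.B}
The following assertions hold:
\begin{enumerate}[\rm (1)]
\item $B\cong B^{\op}$, and $B$ and $H$ are at distance at most $1$;
\item if $D$ is a left and right Noetherian algebra, then so is $B\otimes D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let $\tau$ be the anti-automorphism of $A$ with $\tau(x)=x$ and $\tau(\partial)=-\partial$. Transposing and applying $\tau$ to the entries identifies $B^{\op}$ with $\mat{k+Ax}{A}{Ax}{A}$. This is the conjugate $\delta^{-1}B\delta$ of $B$ by $\delta=\mat x001$, computed over the division ring of fractions of $A$. So $B\cong B^{\op}$. Similarly, $\tau$ identifies $H$ with the opposite of $\mat{k}{A/xA}{0}{A}$. The latter algebra is at distance at most $1$ from $B$, by Proposition \ref{prop.chain} with $d=1$. Now use Lemma \ref{lem.amplitude}.

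\smallskip\noindent
(2). By (1), it is enough to prove that $C:=B\otimes D$ is right Noetherian. The ring $A\otimes D$ is an iterated Ore extension of $D$, so $U:=M_2(A)\otimes D$ is Noetherian. Consider the right ideals $\mathfrak b_0:=\mat{xA}{xA}{A}{A}$ of $M_2(A)$ and $\mathfrak b:=\mathfrak b_0\otimes D$ of $U$. We have $C=D\oplus\mathfrak b$. Moreover $U=e_{12}C+C$, since $u=e_{12}(e_{21}u)+e_{22}u$ for all $u\in U$.

Let $I$ be a right ideal of $C$. Then $I\mathfrak b\subseteq I$ is a right ideal of $U$. It is finitely generated over $U$, hence over $C$. Put $X:=U/I\mathfrak b$ and $L:=M_2(A)/\mathfrak b_0$. The quotient $I/I\mathfrak b$ is a $D$-submodule of
\[
X_0:=\{y\in X:y\mathfrak b_0=0\}=\Hom_{M_2(A)}(L,X).
\]
Since $L$ is simple with endomorphism ring $k$, the evaluation map $L\otimes X_0\to X$ is a monomorphism of $U$-modules. As $X$ is Noetherian over $U$, it follows that $X_0$ is Noetherian over $D$. So $I/I\mathfrak b$ is finitely generated, and hence so is $I$.
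\end{proof}

The tensor powers of $H$ behave very differently from those of $B$. The module used below is an analogue of the Stallings--Bieri examples \cite{Sta63,Bie76}.

\begin{lemma}\label{lem.H}
For every $j\geq1$ and every non-zero algebra $D$, we have $\coh(H^{\otimes j}\otimes D)\geq j$.
\end{lemma}
\begin{proof}
Put $E_i:=e_{ii}H$. There is an exact sequence of $A$-$H$-bimodules
\[
0\to N\otimes E_2\longrightarrow E_1\longrightarrow A\to0.
\]
So $C:=(N\otimes E_2\to E_1)^{\otimes j}\otimes D$ is a projective resolution of $A^{\otimes j}\otimes D$ over $H^{\otimes j}\otimes D$, compatible with the left action of $k[\partial_1,\dots,\partial_j]\subseteq A^{\otimes j}$. Its term in degree $-r$ is the direct sum, over the subsets $J\subseteq\{1,\dots,j\}$ with $r$ elements, of the modules
\[
C_J=k[\partial_i:i\in J]\otimes\Pi_J,\qquad\text{where }\ \Pi_J:=E_2^{\otimes J}\otimes E_1^{\otimes J^c}\otimes D.
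\]
Each $\Pi_J$ is non-zero, finitely generated and projective. The element $\partial_i$ acts on the polynomial factor of $C_J$ if $i\in J$, and on $\Pi_J$ otherwise.

Let $K(-)$ denote the Koszul complex for the left action of $\partial_1-\partial_2,\dots,\partial_{j-1}-\partial_j$. Up to isomorphism, it depends only on the linear span of these elements. Since $A^{\otimes j}\otimes D$ is free over $k[\partial_1,\dots,\partial_j]$, the total complex of $K(C)$ is quasi-isomorphic to a module $X$. This total complex has a finite filtration whose factors are the shifted complexes $K(C_J)[\,|J|\,]$. The factor with $J=\{1,\dots,j\}$ is a quotient complex.

Suppose that $J$ is a proper subset, and choose $i_0\notin J$. The elements $\partial_i-\partial_{i_0}$, for $i\in J$, form a regular sequence on $C_J$ with quotient $\Pi_J$. So $K(C_J)$ is quasi-isomorphic to the Koszul complex on $\Pi_J$ of the remaining differences $\partial_i-\partial_{i_0}$, and hence it is perfect. For $J=\{1,\dots,j\}$, the complex $K(C_J)$ is quasi-isomorphic to $L:=k[t]\otimes\Pi_J$, a module which is not finitely generated. We obtain a triangle
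\[
Y\longrightarrow X\longrightarrow L[j]\longrightarrow Y[1],\qquad\text{with $Y$ perfect.}
\]
It shows that $X$ is of type $\FP_{j-1}$. If $X$ were of type $\FP_j$, then $L[j]$ would be $(-j)$-pseudo-coherent, so $L$ would be finitely generated. Thus $H^{\otimes j}\otimes D$ is not right $(j-1)$-coherent.
\end{proof}

\subsection{From two-term complexes to modules}
To obtain tilting modules, we use the familiar device of viewing a two-term complex as a module over a triangular matrix ring. The next lemma holds for arbitrary rings $B$ and $H$.

\begin{lemma}\label{lem.T2}
Let $T=(T^{-1}\to T^0)$ be a tilting complex over $B$, with finitely generated projective terms and endomorphism ring $H$. Then $R:=\mat BB0B$ has a classical $1$-tilting module $V$ such that $S:=\End_R(V)$ admits a surjection $S\to H$ satisfying the hypotheses of Lemma \ref{lem.quotient}.
\end{lemma}
\begin{proof}
Identify $R$-modules with complexes of $B$-modules in degrees $-1,0$. For a $B$-module $P$, put $Z_P:=(P\stackrel{1}{\to}P)$ and $\iota P:=(0\to P)$, so that $R=Z_B\oplus\iota B$. Let $V$ be the $R$-module $T\oplus Z_B$. The projective resolution
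\[
0\to\iota T^{-1}\longrightarrow Z_{T^{-1}}\oplus\iota T^0\longrightarrow T\to0
\]
gives $\Ext^1_R(T,X)=\Hom_{\K(B)}(T,X[1])$ for every $R$-module $X$. Hence $\Ext^1_R(V,V)=0$. The resolution also shows that $\thick(V)$ contains the complex $\iota T^{-1}\to\iota T^0$. As $T$ generates $\per(B)$, we get $\iota B\in\thick(V)$. So $V$ is a classical $1$-tilting module.

The ring $S$ consists of the chain endomorphisms of $V$, and it maps onto $\End_{\K(B)}(V)=H$. The kernel $I$ consists of the endomorphisms that factor through $\add(Z_B)$, so $I=I^2$. Let $d_V$ be the differential of $V$. Composition with the morphism $(1,d_V)\colon Z_{V^{-1}}\to V$ gives an epimorphism of right $S$-modules
\[
\Hom_R(V,Z_{V^{-1}})=\Hom_B(V^0,V^{-1})\longrightarrow I,\qquad h\mapsto(hd_V,d_Vh).
\]
Its kernel is $\Hom_{\K(B)}(V,V[-1])=0$. Since $Z_{V^{-1}}\in\add(V)$, it follows that $I$ is a finitely generated projective right $S$-module. Thus $H$ is perfect over $S$, of projective dimension at most one, and $\Tor_1^S(H,H)=I/I^2=0$.
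\end{proof}

We can now prove the main result of the section.

\begin{theorem}\label{thm.coh-sharp}
Let $k$ be a field of characteristic zero and let $d\geq1$. There are algebras $R_0,\dots,R_d$ with the following properties:
\begin{enumerate}[\rm (1)]
\item $R_0$ is left and right Noetherian;
\item for $i<j$, the algebra $R_j$ is the endomorphism algebra of a classical $(j-i)$-tilting $R_i$-module;
\item $\coh(R_i)=i$ for all $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem.B}(1), we can apply Lemma \ref{lem.T2} to the algebras $B$ and $H$ of this section. Let $R$, $V$ and $S$ be as in that lemma, and put
\[
R_i:=S^{\otimes i}\otimes R^{\otimes(d-i)}.
\]

\noindent
(1). The algebra $R_0$ is the tensor product of $B^{\otimes d}$ with a finite dimensional algebra. Apply Lemma \ref{lem.B}(2) $d$ times.

\smallskip\noindent
(2). By the K\"unneth formula, a tensor product of tilting complexes is a tilting complex, and its endomorphism algebra is the tensor product of the endomorphism algebras. So we can take the module $S^{\otimes i}\otimes V^{\otimes(j-i)}\otimes R^{\otimes(d-j)}$.

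\smallskip\noindent
(3). By (1), (2) and Theorem \ref{thm.coh-bound}, we have $\coh(R_i)\leq i$. Let $i\geq1$ and $D:=R^{\otimes(d-i)}$. By the K\"unneth formula again, the surjection $R_i\to H^{\otimes i}\otimes D$ satisfies the hypotheses of Lemma \ref{lem.quotient}. Together with Lemma \ref{lem.H}, this gives $\coh(R_i)\geq\coh(H^{\otimes i}\otimes D)\geq i$.
\end{proof}

\begin{corollary}
The following assertions hold:
\begin{enumerate}[\rm (1)]
\item for all $m\geq0$ and $n\geq1$, there are a ring $R$ with $\coh(R)=m$ and a classical $n$-tilting $R$-module $V$ with $\coh(\End_R(V))=m+n$;
\item there is a left and right Noetherian ring that has a classical $1$-tilting module whose endomorphism ring is not right Noetherian, and a classical $2$-tilting module whose endomorphism ring is not right coherent.
\end{enumerate}
\end{corollary}

\section{Finite generation and finite presentation}\label{sec.fin}

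In this last section $k$ is again an arbitrary field. We begin with an example, which shows that finite generation is lost in a very simple situation.

\begin{example}
Let $\Lambda:=k\langle x,y\rangle$ and $\mathfrak a:=\Lambda y\Lambda$. The algebras
\[
\begin{bmatrix}k&\Lambda/\mathfrak a\\0&\Lambda\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}k+\mathfrak a&\mathfrak a\\\Lambda&\Lambda\end{bmatrix}
\]
are derived equivalent. The first one is finitely generated, and the second one is not.
\end{example}
\begin{proof}
The module $\Lambda/\mathfrak a$ is cyclic, so the first algebra is finitely generated. The right ideal $\mathfrak a=\bigoplus_{i\geq0}x^iy\Lambda$ is not finitely generated. Now apply Proposition \ref{prop.chain} with $d=1$.
\end{proof}

\subsection{The general bound}
To prove the bound, we lift the tilting complex to an hfp approximation of the algebra and apply (H.2) there.

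\begin{theorem}\label{thm.fin-bound}
Let $m,n\geq1$, and let $R$ and $S$ be algebras at distance at most $n$. If $R$ is of type $\FF_{m+n}$, then $S$ is of type $\FF_m$. In particular, the condition $\fin(R)=\infty$ is a derived invariant.
\end{theorem}
\begin{proof}
Write $S=\End(T)$, with $T$ as in Lemma \ref{lem.amplitude}. Put $c:=m+n-1$, so that $c\geq n\geq1$. By hypothesis, there is an hfp dg algebra $\Gamma$, which we may take concentrated in degrees $\leq0$, such that $H^0(\Gamma)=R$ and the dg ideal $J:=\ker(\Gamma\to R)$ has cohomology in degrees $\leq-c$.

For $X\in\D(\Gamma)$, put $\overline X:=X\Lot_\Gamma R$. For all $X,Y\in\D(\Gamma)$, there is a triangle
\begin{equation}\label{eq.triangle}
\RHom_\Gamma(X,Y\Lot_\Gamma J)\longrightarrow\RHom_\Gamma(X,Y)\longrightarrow\RHom_R(\overline X,\overline Y)\longrightarrow.
\end{equation}
Let $\mathcal P_a\subseteq\per(\Gamma)$ be the class of iterated extensions of objects of $\add(\Gamma)[i]$ with $0\leq i\leq a$. If $Y\in\D^{\leq0}$, then $Y\Lot_\Gamma J\in\D^{\leq-c}$. Therefore
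\begin{equation}\label{eq.estimate}
\RHom_\Gamma(X,Y\Lot_\Gamma J)\in\D^{\leq a-c}\qquad\text{for all $X\in\mathcal P_a$ and $Y\in\D^{\leq0}$.}
\end{equation}

\smallskip\noindent
{\em Step 1: there is $X\in\mathcal P_n$ with $\overline X\cong T$.} We prove, by induction on $a\leq n$, that every complex $C$ of finitely generated projective $R$-modules in degrees $-a,\dots,0$ lifts to $\mathcal P_a$. For $a=0$, this holds because $\End_{\D(\Gamma)}(\Gamma)=R$ and idempotents split in $\D(\Gamma)$. For $a>0$, the complex $C$ is the cone of a morphism $C'\to C^0$, with $C'$ in degrees $1-a,\dots,0$. Lift $C'$ to $X'\in\mathcal P_{a-1}$, and lift $C^0$ to $P\in\add(\Gamma)$. By \eqref{eq.triangle}, the obstruction to lifting the morphism lies in $H^1\RHom_\Gamma(X',P\Lot_\Gamma J)$, which vanishes by \eqref{eq.estimate}. The cone of a lift belongs to $\mathcal P_a$, and it lifts $C$.

\smallskip\noindent
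{\em Step 2: the dg algebra $\Gamma':=\REnd_\Gamma(X)$ approximates $S$.} Extension of scalars gives a morphism of dg algebras $\Gamma'\to\REnd_R(T)\simeq S$. By \eqref{eq.triangle} and \eqref{eq.estimate}, its fibre has cohomology in degrees $\leq n-c=1-m$. In particular, $\Gamma'$ is connective.

\smallskip\noindent
{\em Step 3: $X$ generates $\D(\Gamma)$.} Let $L$ be the cone of the evaluation morphism
\[
\RHom_\Gamma(X,\Gamma)\Lot_{\Gamma'}X\longrightarrow\Gamma.
\]
Since $X$ is compact, we have $\RHom_\Gamma(X,L)=0$. Since $\Gamma'$ is connective and both tensor factors have bounded above cohomology, $L$ has bounded above cohomology.

Suppose that $L\neq0$, and shift it so that $L\in\D^{\leq0}$ and $H^0(L)\neq0$. As $c\geq1$, we have $H^0(\overline L)\cong H^0(L)\neq0$. On the other hand, \eqref{eq.triangle} and \eqref{eq.estimate} give
\[
\RHom_R(T,\overline L)\cong\RHom_\Gamma(X,L\Lot_\Gamma J)[1]\in\D^{\leq n-c-1}\subseteq\D^{\leq-1}.
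\]
So $F(\overline L)\in\D^{\leq-1}$, and Lemma \ref{lem.amplitude} yields $\overline L\in\D^{\leq-1}$. This is a contradiction. Hence $L=0$, and $\Gamma$ belongs to the localizing subcategory generated by $X$.

\smallskip
By Step 3 and (H.2), the dg algebra $\Gamma'$ is hfp. By Step 2, $S$ is of type $\FF_m$.
\end{proof}

\subsection{Optimality of the bound}

\begin{theorem}\label{thm.fin-sharp}
Let $k$ be a field and let $d\geq1$. There are algebras $R_0,\dots,R_d$ with the following properties:
\begin{enumerate}[\rm (1)]
\item for $i<d$, the algebra $R_{i+1}$ is the endomorphism algebra of a classical $1$-tilting $R_i$-module, so that $R_i$ and $R_j$ are at distance at most $|i-j|$;
\item $\fin(R_i)=d-i$ for all $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider the connected graded algebra
\[
\Lambda:=k\langle x_1,y_1\rangle\otimes\cdots\otimes k\langle x_d,y_d\rangle\otimes k[z_1,\dots,z_d].
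\]
Let $M:=k[t]$ be the graded module on which every $x_i$ acts as $t$, while the $y_i$ and the $z_i$ act as zero. The $z_i$ form a central regular sequence in $\Lambda$ that annihilates $M$. By Rees' lemma, $\Ext^i_\Lambda(M,\Lambda)=0$ for $i<d$.

To compute $\Tor^\Lambda(M,k)$, resolve $k$ by the tensor product of the complexes $k\langle x_i,y_i\rangle^2\to k\langle x_i,y_i\rangle$ and the Koszul complex of the $z_i$. Let $K_s$ be the Koszul complex on $k[t]$ of the sequence $t,\dots,t$ of length $s$. We get
\[
M\Lot_\Lambda k\;\cong\;\bigoplus_{r=0}^d\big(K_{d-r}[r]\big)^{\oplus\binom dr}\otimes(k\oplus k[1])^{\otimes d}.
\]
The homology of $K_s$ is finite dimensional for $s\geq1$, while $K_0=k[t]$. So $\Tor_i^\Lambda(M,k)$ is finite dimensional for $i<d$, and infinite dimensional for $i=d$. Thus, in the minimal graded free resolution of $M$, the terms $P_0,\dots,P_{d-1}$ are finitely generated and the $d$-th syzygy $\Omega$ is not. Proposition \ref{prop.chain} now provides algebras $S_0,\dots,S_d$, and $\fin(S_d)=0$ by Lemma \ref{lem.F1F2}.

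We claim that $S_0=\mat kM0\Lambda$ is of type $\FF_d$. The algebra $\Lambda$ is Koszul, and its Koszul dual coalgebra is finite dimensional. So the cobar construction gives a finite cell dg algebra $\widetilde\Lambda$ with a quasi-isomorphism $\widetilde\Lambda\to\Lambda$ (see \cite[Ch.\,3]{LV12}). Let $P$ be the complex $P_{d-1}\to\cdots\to P_0$ in degrees $1-d,\dots,0$. As it is a bounded complex of free modules of finite rank, there is a quasi-isomorphism $\widetilde P\to P$, where $\widetilde P$ is a semifree dg $\widetilde\Lambda$-module with a finite basis. The dg algebra
\[
\Gamma:=\begin{bmatrix}k&\widetilde P\\0&\widetilde\Lambda\end{bmatrix}
\]
is connective. It is hfp by (H.3): its quiver has two vertices, one loop for each generator of $\widetilde\Lambda$, and one connecting arrow for each basis element of $\widetilde P$. The fibre of $\Gamma\to S_0$ is $\Omega[d-1]$, which lies in degree $1-d$. This proves the claim.

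By Theorem \ref{thm.fin-bound}, we have $\fin(S_{i+1})\geq\fin(S_i)-1$ for all $i<d$. Since $\fin(S_0)\geq d$ and $\fin(S_d)=0$, this forces $\fin(S_i)=d-i$. Finally, put $R_i:=S_i^{\op}$. Assertion (1) follows from Proposition \ref{prop.chain}(1), the left-right symmetry of classical tilting modules, and Lemma \ref{lem.amplitude}.
\end{proof}

The first cases of the last two theorems can be stated without the hierarchy $\FF_m$.

\begin{corollary}
The following assertions hold over every field:
\begin{enumerate}[\rm (1)]
\item the endomorphism algebra of a classical $1$-tilting module over a finitely presented algebra is finitely generated, but it need not be finitely presented;
\item the endomorphism algebra of a classical $1$-tilting module over a finitely generated algebra need not be finitely generated;
\item a finitely presented algebra can be derived equivalent to an algebra that is not finitely generated.
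\end{enumerate}
\end{corollary}
\begin{proof}
Use Lemma \ref{lem.F1F2}, Theorem \ref{thm.fin-bound} with $m=n=1$, and Theorem \ref{thm.fin-sharp} with $d=2$.
\end{proof}

The two-sided Noetherian algebras of Section \ref{sec.weyl} contain the Weyl algebra, so they satisfy no polynomial identity. Our methods leave the following question open.

\begin{question}
Is every ring derived equivalent to a left and right Noetherian PI ring again left and right Noetherian?
\end{question}

\end{document}
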